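# Complex Metrics, Complex Structures and the Beginning of Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real tunneling geometry selects a complex structure, and hence a vacuum, for a Klein–Gordon field. We ask which vacua are selected when the Riemannian cap is replaced by a complex one obeying the Kontsevich–Segal–Witten criterion. On every smooth, spatially compact, globally hyperbolic spacetime of dimension at least three, and for any fixed topology of the cap, these vacua are dense in the pure quasifree Hadamard states. This holds for all masses at once: a single sequence of caps produces any continuous assignment of such states to masses. The criterion is the exact threshold. If its angle $\pi$ is replaced by a smaller one, all limits are analytic in the mass, and at each fixed mass an open set of states is excluded.

## 1 Introduction

The field equation of a free field in curved spacetime does not say which of its solutions have positive frequency. Gibbons and Pohle [1] proposed that the origin of the universe supplies this information. In a real tunneling geometry [2] the Lorentzian spacetime begins on a surface $\Sigma$ which bounds a Riemannian cap. They showed that the solutions regular on the cap define a positive complex structure, by an argument based on reflection positivity.

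This construction has since been taken much further. Euclidean fields on manifolds with a reflection were studied by Dimock [3] and by Jaffe and Ritter [4]. Sanders [5] and Gérard [6] obtained the Hartle–Hawking–Israel state from a cap and proved that it is Hadamard. Gérard and Wrochna [7] removed all symmetry: Wick rotation about an analytic Cauchy surface of an analytic spacetime gives a pure Hadamard state. Without time symmetry the rotated metric is complex. Kontsevich and Segal [8] defined a class of *allowable* complex metrics, and Witten [9] proposed that it governs which complex geometries enter quantum gravity. The criterion does restrict the saddle points of the no-boundary wave function [10].

The constructions in [1, 5, 6, 7] attach a state to a geometry. We address the converse question of which states arise in this way. Our answer, Theorem 1, is that allowable caps give a dense set of pure quasifree Hadamard states, and that they do so independently for different masses. The latter may be surprising. All scalar fields feel the same cap, and for Riemannian caps the states at one interval of masses determine those at all others. Theorem 2 shows that this rigidity persists for every angle below the Kontsevich–Segal bound.

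The proof builds electrical circuits out of geometry, and it has antecedents in the theory of materials. Camar-Eddine and Seppecher [11] used thin conducting fibres to obtain all Dirichlet forms as limits of real diffusion energies. Milton and Seppecher [12] showed that, at one fixed frequency, finite networks realize every symmetric dissipative response matrix (see also [13]). We borrow their idea of coupling terminals to lossy internal elements by lossless links. The analogy between complex metrics and circuits is noted in [8]. In our problem all coefficients must come from one allowable metric, the singularities of the two-point function must be preserved exactly, and a continuum of masses must be controlled by the same geometry.

In section 2 we describe the Hadamard complex structures. Section 3 treats a static cylinder, which provides the dependence on the mass. Section 4 contains Theorem 1, section 5 gives examples, and section 6 contains Theorem 2. We end with a conclusion in section 7.

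## 2 Complex Structures

Let $M_L$ be a smooth globally hyperbolic spacetime of dimension $n\ge3$ with a compact, connected, spacelike Cauchy surface $\Sigma$. Near $\Sigma$ the metric is $-dt^2+h_t$, and the Klein–Gordon equation of mass $m>0$ is

$$(\partial_t^2+\rho\,\partial_t+a)\Phi=0,\qquad \rho=\partial_t\log\sqrt{h_t},\quad a=-\Delta_{h_t}+m^2 .\tag{2.1}$$

We write $\langle f,f'\rangle=\int_\Sigma ff'\sqrt{h_0}$, without complex conjugation. Symmetry and transposes refer to this pairing. Let $\mathcal S$ be the Fréchet space of operators with kernel in $C^\infty(\Sigma\times\Sigma)$, and let $\equiv$ denote equality modulo $\mathcal S$. Bounded subsets of $\mathcal S$ are relatively compact.

Let $\Lambda=A+iB$ be a symmetric pseudodifferential operator of order one, with $A$ and $B$ real. Suppose that it is *coercive*, meaning $\langle\bar f,Af\rangle\ge c\|f\|^2_{H^{1/2}}$ with $c>0$. Declare a solution to have positive frequency if its Cauchy data are

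$$(\Phi,\partial_t\Phi)=(f,-i\Lambda f).\tag{2.2}$$

These solutions form a space $\mathcal H$ on which the symplectic form vanishes and the Klein–Gordon norm squared is $2\langle\bar f,Af\rangle$. Since $A$ is invertible, the complex solutions split as $\mathcal H\oplus\overline{\mathcal H}$. Setting $J=i$ on $\mathcal H$ and $J=-i$ on $\overline{\mathcal H}$ gives a positive compatible complex structure.

If $\mathcal Pf$ is the solution with data (2.2), the Wightman function of the vacuum is $W=\mathcal P(2A)^{-1}\mathcal P^*$. The Cauchy data of $2\,\mathrm{Re}\,W$ are

$$\Gamma=\begin{pmatrix}A^{-1}&A^{-1}B\\ BA^{-1}&A+BA^{-1}B\end{pmatrix}.\tag{2.3}$$

We recall how the Hadamard condition reads in these terms [14]. There is a family $b(t)$ of classical operators with principal symbol $|\xi|_{h_t}$ such that

$$i\partial_tb+b^2+i\rho b\equiv a .\tag{2.4}$$

Its symbol is found recursively, and each term involves finitely many derivatives of $h_t$. The operator in (2.1) then factors as $(\partial_t-ib+\rho)(\partial_t+ib)$ modulo smoothing terms.

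Suppose that $\Lambda\equiv b(0)$. For any distribution $f$, the function $(\partial_t+ib)\mathcal Pf$ is smooth on $\Sigma$ and solves a first order hyperbolic equation with smooth source. It is therefore smooth near $\Sigma$. Hence the wave front set of $\mathcal Pf$ lies in the positive frequency half of the null cone, which is the standard criterion for $W$ to be Hadamard [14]. We call a symmetric coercive $\Lambda\equiv b(0)$ a *Hadamard complex structure*. An example $\Lambda_0=A_0+iB_0$ is constructed in section 4.1.

Every pure quasifree Hadamard state with vanishing one-point function has this form. Indeed, two Hadamard two-point functions differ by a smooth kernel [15], so its covariance $\Gamma$ differs from that of $\Lambda_0$ by a smoothing operator. The uncertainty relation makes $\Gamma$ positive and injective. Thus $\Gamma$ and its upper left entry are invertible, and we may write

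$$\Gamma=\begin{pmatrix}A^{-1}&A^{-1}B^T\\ BA^{-1}&D\end{pmatrix},\qquad A\equiv A_0,\quad B\equiv B_0,$$

with $A$ coercive. Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Kay–Wald criterion [16] states that the state is pure exactly when

$$v^T\Gamma v=\sup_w\frac{(v^T\Omega w)^2}{w^T\Gamma w}\quad\text{for all real }v.$$

This is equivalent to $\Gamma\Omega\Gamma=\Omega$, whose first row gives $B=B^T$ and $D=A+BA^{-1}B$. We recover (2.3).

We shall approximate Hadamard complex structures in the sense that $\Lambda'-\Lambda\to0$ in $\mathcal S$. By (2.3) and the continuity of the Cauchy problem, this implies $W'-W\to0$ in $C^\infty(M_L\times M_L)$. In particular the renormalized stress tensors converge.

It also implies norm convergence of the states. In the norms $\|A^{1/2}f\|_{L^2}$, the space $\mathcal H'$ is the graph of the map $\mathcal H\to\overline{\mathcal H}$ given by

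$$\zeta=A^{-1/2}(\Lambda-\Lambda')(\Lambda'+\bar\Lambda)^{-1}A^{1/2}.$$

Its Hilbert–Schmidt norm is at most that of $A^{-1/2}(\Lambda-\Lambda')A^{-1/2}$, and so tends to zero. By Shale's theorem [17] the two vacua lie in one Fock space, where their overlap $\det(1-\zeta^*\zeta)^{1/4}$ tends to one.

## 3 Globally Static Metrics with Complex Lapse

A complex metric $g$ is allowable [8, Theorem 2.2] if at each point there is a real basis in which $g=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, with $\lambda_j\neq0$ and

$$\Theta(g)=\sum_j|\arg\lambda_j|<\pi .\tag{3.1}$$

Put $\sqrt g=\prod_j\sqrt{\lambda_j}$, using principal roots. The action of the field is the symmetric bilinear form

$$E_g(u,v)=\int\left(g^{\mu\nu}\partial_\mu u\,\partial_\nu v+m^2uv\right)\sqrt g .\tag{3.2}$$

In the diagonal basis its coefficients are $\sqrt g/\lambda_j$ and $m^2\sqrt g$. Their arguments are at most $\Theta/2$ in modulus. On a compact manifold we therefore have $\mathrm{Re}\,E_g(u,\bar u)\ge c\|u\|^2_{H^1}$, and the Lax–Milgram lemma solves the boundary problems below.

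The simplest example is the shell $[0,1]\times S^{n-1}$ with metric

$$\ell^2ds^2+R^2dS^2,\qquad \mathrm{Re}\,\ell>0,\quad R>0,\tag{3.3}$$

where $dS^2$ is the unit round metric. It is allowable, and it becomes Lorentzian as $\ell$ approaches the imaginary axis from the right, either above or below the origin.

Let $\chi$ be a real normalized spherical harmonic of degree one, and put $\omega=(m^2+(n-1)/R^2)^{1/2}$. The solution which equals $\chi$ at $s=1$ and obeys the Neumann condition at $s=0$ is $u=\chi\cosh(\omega\ell s)/\cosh\omega\ell$. Its action is

$$E(u,u)=\mu_\ell(m)=R^{n-1}\omega\tanh\omega\ell .\tag{3.4}$$

Fix a compact interval of masses $I\subset(0,\infty)$. Choose $R$ so small that the corresponding interval $[\omega_-,\omega_+]$ satisfies $\omega_+<2\omega_-$.

**Lemma 1.** *Every continuous function $z:I\to\mathbb C$ with $\mathrm{Re}\,z\ge0$ is a uniform limit of finite sums $\sum_j\kappa_j^2/\mu_{\ell_j}(m)$ with $\kappa_j$ real and $\mathrm{Re}\,\ell_j>0$.*

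*Proof.* We may use $\omega$ as the variable and drop the positive factor $R^{n-1}\omega$. Let $\mathcal K$ be the closed convex cone in $C[\omega_-,\omega_+]$ generated by the functions $\coth\omega\ell$.

For $0<L<\pi/\omega_+$, letting $\ell\to\pm iL$ shows that both $i\cot\omega L$ and $-i\cot\omega L$ lie in $\mathcal K$. The real functions $\varphi$ with $\pm i\varphi\in\mathcal K$ form a closed vector space. For small $L$ it contains

$$L\cot\omega L=\omega^{-1}-\sum_{k\ge1}c_kL^{2k}\omega^{2k-1},\qquad c_k>0 .$$

Subtracting terms successively and letting $L\to0$, we find that it contains $\omega^{2k-1}$ for all $k\ge0$. By the Weierstrass theorem, $\mathcal K$ contains every purely imaginary continuous function.

Consequently, for $\delta>0$ and real $L$, the cone also contains

$$\mathrm{Re}\coth\omega(\delta+iL)=\frac{1-x^2}{1-2x\cos2\omega L+x^2},\qquad x=e^{-2\omega\delta}.$$

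This is the Poisson kernel. As a function of $L$ it has period $\pi/\omega$ and mean one, and it concentrates at the multiples of $\pi/\omega$ as $\delta\to0$. Let $\psi\ge0$ be continuous with support in $(0,2\pi/\omega_+)$. Then, uniformly in $\omega$,

$$\int\psi(L)\,\mathrm{Re}\coth\omega(\delta+iL)\,dL\longrightarrow\frac\pi\omega\,\psi\!\left(\frac\pi\omega\right).$$

Since $[\pi/\omega_+,\pi/\omega_-]\subset(0,2\pi/\omega_+)$, the right side is an arbitrary nonnegative continuous function. ∎

Both Lorentzian limits $\ell\to\pm iL$ were used. They correspond to the two orientations of time.

## 4 Complex Tunneling Geometries

### 4.1 The state of a cap

Let $M$ be a compact manifold with boundary $\Sigma$. A *cap* is a smooth allowable metric on $M$ which near $\Sigma$ has the form

$$d\tau^2+\tilde h_\tau,\quad\tau\le0,\qquad \partial_\tau^k\tilde h\big|_{\tau=0}=i^k\,\partial_t^kh\big|_{t=0}\quad\text{for all }k\ge0.\tag{4.1}$$

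This is the Wick rotation $t=i\tau$ applied to Taylor series. Caps exist on every such $M$. Borel's lemma provides $\tilde h_\tau$, which is nearly Riemannian for small $\tau$. Further in, we switch off its imaginary part and continue with a Riemannian metric.

Let $u_f$ solve the field equation on the cap with boundary value $f$. Define the Dirichlet-to-Neumann operator by

$$\Lambda_g(m)f=\partial_\tau u_f\big|_\Sigma,\qquad\text{so that}\qquad\langle f',\Lambda_gf\rangle=E_g(u_f,v)\quad\text{whenever }v|_\Sigma=f'.$$

Taking $v=u_{f'}$ shows that $\Lambda_g$ is symmetric, and taking $v=\bar u_f$ shows that it is coercive. With this operator, (2.2) says that the positive frequency solutions are those regular on the cap. For a real tunneling geometry this is the prescription of [1].

That $\Lambda_g$ is Hadamard follows from the usual factorization argument [6, 18], which we recall because we need the estimates it gives. Let $\tilde\rho$ and $\tilde a$ be formed from $\tilde h$ as in (2.1). Solve

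$$\partial_\tau\tilde b+\tilde b^2+\tilde\rho\,\tilde b\equiv\tilde a$$

with a principal symbol of positive real part. By (4.1) the recursion at $\tau=0$ is that of (2.4), so $\tilde b(0)\equiv b(0)$. The function $(\partial_\tau-\tilde b)u_f$ solves a forward parabolic equation with generator $-(\tilde b+\tilde\rho)$ and smooth source, and it is smooth in the interior. It is therefore smooth up to $\Sigma$, and $\Lambda_g\equiv b(0)$.

It also follows that $u_f$ solves $\partial_\tau u=\tilde bu$ up to smoothing terms, an equation which is parabolic for decreasing $\tau$. Put $P_\epsilon f=u_f|_{\tau=-\epsilon}$. For every real $\nu$, uniformly for $m\in I$ and small $\epsilon$, we obtain

$$\|P_\epsilon\|_{H^\nu\to H^\nu}\le C_\nu,\qquad\|P_\epsilon-1\|_{H^{\nu+1}\to H^\nu}\le C_\nu\,\epsilon .\tag{4.2}$$

Thus every cap defines a Hadamard complex structure for every mass. Our main result is the converse.

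**Theorem 1.** *Let $g_0$ be any cap on $M$ and let $I\subset(0,\infty)$ be a compact interval. For each $m\in I$ let $\Lambda(m)$ be a Hadamard complex structure for the field of mass $m$. Suppose that $S(m)=\Lambda(m)-\Lambda_{g_0}(m)$ is a continuous map from $I$ to $\mathcal S$. Then there are caps $g_k$ on $M$ such that*

$$\Lambda_{g_k}(m)-\Lambda(m)\longrightarrow0\quad\text{in }\mathcal S,\text{ uniformly for }m\in I .$$

*Each $g_k$ equals $g_0$ in a neighbourhood of $\Sigma$ and at depth greater than $1/k$ below $\Sigma$.*

By a diagonal argument, $I$ may be replaced by $(0,\infty)$, with locally uniform convergence. Arbitrary states $\Lambda_{g_0}(m_j)+S_j$ at finitely many distinct masses are also covered. Take $S(m)=\sum_j\varphi_j(m)S_j$, where the $\varphi_j$ are narrow bump functions with values in $[0,1]$ and $\varphi_j(m_j)=1$.

The rest of this section proves the theorem.

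### 4.2 A collar with a load

Let $C_\epsilon$ be the collar $-\epsilon\le\tau\le0$ with the metric $g_0$, and identify its inner boundary $\Sigma_\epsilon$ with $\Sigma$. We take $\epsilon$ so small that on $C_{4\epsilon}$ the form (4.1) holds and $\mathrm{Re}\,g_0+ix\,\mathrm{Im}\,g_0$ is allowable for $0\le x\le1$.

A *load* is a bounded symmetric form $Y$ on $H^{1/2}(\Sigma_\epsilon)$ with $\mathrm{Re}\,Y(\varphi,\bar\varphi)\ge0$. Let $\Lambda[Y]$ be the Dirichlet-to-Neumann operator on $\Sigma$ of the form $E_{C_\epsilon}+Y$. Any geometry placed behind the collar acts as a load once its interior variables are eliminated. In particular $\Lambda_{g_0}=\Lambda[Y^0_\epsilon]$, where $Y^0_\epsilon$ is the Dirichlet-to-Neumann form of the rest of $M$.

We first reduce the theorem to a statement about loads. Put

$$Y_\epsilon(m)=Y^0_\epsilon(m)+S(m).$$

Pull back by diffeomorphisms from $M$ to $\overline{M\setminus C_\epsilon}$ which translate $\tau$ near the boundary and tend to the identity. This shows that $Y_\epsilon^0\to\Lambda_{g_0}$ in the norm of forms on $H^{1/2}$, uniformly on $I$. The $\Lambda(m)$ are uniformly coercive, by continuity and compactness. Hence $Y_\epsilon(m)$ is a coercive load for small $\epsilon$.

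Let $Q=E_{C_\epsilon}+Y^0_\epsilon$. For $\varphi\in L^2(\Sigma)$, let $w$ vanish on $\Sigma$ and satisfy $Q(w,v)=\langle\varphi,v|_{\Sigma_\epsilon}\rangle$ for all $v$ vanishing on $\Sigma$. Put $G_\epsilon\varphi=w|_{\Sigma_\epsilon}$. Then

$$\|G_\epsilon\varphi\|^2\le C\epsilon\int_{C_\epsilon}|\partial_\tau w|^2\le C'\epsilon\,\mathrm{Re}\,Q(w,\bar w)\le C'\epsilon\,\|\varphi\|\,\|G_\epsilon\varphi\| ,$$

so $G_\epsilon=O(\epsilon)$ on $L^2$.

Let $u'_f$ be the solution with load $Y_\epsilon$. Its trace $\varphi$ on $\Sigma_\epsilon$ satisfies $\varphi=P_\epsilon f-G_\epsilon S\varphi$. Evaluating $Q+S$ and $Q$ on the pair $(u'_f,u_{f'})$ and subtracting gives

$$\Lambda[Y_\epsilon]-\Lambda_{g_0}=P_\epsilon^TS(1+G_\epsilon S)^{-1}P_\epsilon=P_\epsilon^T\left(S-S(1+G_\epsilon S)^{-1}G_\epsilon S\right)P_\epsilon .$$

Together with (4.2) this yields, for every $\nu$ and uniformly on $I$,

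$$\|\Lambda[Y_\epsilon](m)-\Lambda(m)\|_{H^{-\nu}\to H^\nu}\le C_\nu\,\epsilon .\tag{4.3}$$

Now fix $\epsilon$. Call a family of operators *attainable* if it is a limit, in the sense of Theorem 1, of families $\Lambda_g(m)$ where the caps $g$ equal $g_0$ outside $-4\epsilon<\tau<-\epsilon/2$. Limits of attainable families are attainable. By (4.3) it remains to prove:

$$\Lambda[Y]\text{ is attainable for every coercive load }Y(m)\text{ that is norm continuous in }m.\tag{4.4}$$

The following lemma lets us take weak limits throughout.

**Lemma 2.** *Let $\Lambda_k(m)$ and $\Lambda_\infty(m)$ arise from loads behind $C_{\epsilon/2}$, with $\Lambda_\infty$ weakly continuous in $m$. Suppose that whenever $m_k\to m$ and $f$ is smooth, the solutions for $\Lambda_k(m_k)$ converge weakly in $H^1(C_{\epsilon/2})$ to the solution for $\Lambda_\infty(m)$. Then $\Lambda_k-\Lambda_\infty\to0$ in $\mathcal S$, uniformly on $I$.*

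*Proof.* Write the Dirichlet-to-Neumann operator of this collar, on its two boundary components, as $\left(\begin{smallmatrix}\Lambda_D&K^T\\K&\Lambda_D'\end{smallmatrix}\right)$. The off-diagonal block $K$ has a smooth kernel, and $\Lambda'_D$ is coercive. For any load,

$$\Lambda[Y]=\Lambda_D-K^T(\Lambda_D'+Y)^{-1}K .\tag{4.5}$$

The inverse is bounded from $H^{-1/2}$ to $H^{1/2}$, independently of $Y$ and of $m\in I$. So the differences $\Lambda_k(m)-\Lambda_\infty(m)$ lie in a compact subset of $\mathcal S$.

Choosing an extension of $f'$ supported close to $\Sigma$, we see from the hypothesis that $\langle f',(\Lambda_k-\Lambda_\infty)(m_k)f\rangle\to0$. Zero is therefore the only limit point in $\mathcal S$ along any convergent sequence of masses, which gives uniform convergence. ∎

In each limit below the mass is allowed to vary along a convergent sequence, as Lemma 2 requires. We suppress this in the notation.

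### 4.3 Wires

Fix a Riemannian metric $g_*$ on $M$, and let $Z$ be the layer $-3\epsilon\le\tau\le-\epsilon$.

*Piecewise smooth metrics are attainable.* Suppose $g=g_0$ outside $Z$, and that $Z$ is divided into finitely many pieces with piecewise smooth boundaries. On each piece, let $g$ be either Riemannian or the sum of $\ell^2ds^2$ and a Riemannian transverse metric, with $\ell$ constant and $\mathrm{Re}\,\ell>0$.

On each piece, and on the parts of $C_{4\epsilon}$ adjoining $Z$, there is a smooth path of allowable metrics from $g$ to $g_*$. First rotate $\ell$ to $|\ell|$, or switch off $\mathrm{Im}\,g_0$, and then interpolate linearly. In a $\delta$-neighbourhood of the interfaces, use a cutoff function to run along this path, so that the metric equals $g_*$ close to the interfaces.

The resulting $g_\delta$ are smooth caps. They take values in a fixed compact set of allowable metrics and converge to $g$ almost everywhere. The solutions satisfy

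$$E_{g_\delta}(u_\delta-u,v)=(E_g-E_{g_\delta})(u,v)\qquad\text{for }v|_\Sigma=0.$$

Uniform coercivity and dominated convergence give $u_\delta\to u$ in $H^1$, and Lemma 2 applies.

*The components of the circuit.* Choose finitely many disjoint closed balls $U_0,U_1,U_2,\dots$ in the interior of $Z$. The ball $U_0$ will serve as the ground. For $j\ge1$, identify a collar of the boundary of $U_j$ with the shell (3.3), with parameter $\ell_j$ and with $s=1$ on $\partial U_j$.

Let $M'$ be the disjoint union of these shells and $\overline{M\setminus Z}$, the latter carrying the metric $g_0$. Let $Z'$ be $Z$ with the interiors of all the balls removed. It is connected, and its boundary contains

$$X=\Sigma_\epsilon\cup\partial U_0\cup\partial U_1\cup\cdots .$$

Functions on $M'$ are assigned the value zero on $\partial U_0$.

Let $D\subset\mathbb R^{n-1}$ be the ball of unit volume. Take finitely many disjoint embedded tubes $T_e\cong[0,1]\times D$ in $Z'$, with coordinates $(s,y)$. Each meets $\partial Z'$ only in its two ends, which are embeddings $p_e,p_e':D\to X$. Let $z_e$ be complex numbers with $\mathrm{Re}\,z_e>0$. We claim that the Dirichlet-to-Neumann operator of the form

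$$E_{M'}(u,v)+\sum_ez_e\int_D(u\circ p'_e-u\circ p_e)(v\circ p'_e-v\circ p_e)\,dy\tag{4.6}$$

on $H^1(M')$ is attainable.

For $\eta>0$, keep the given metric on $M'$ and set

$$g_\eta=\begin{cases}(\eta^{n-1}/z_e)^2\,ds^2+\eta^2dy^2&\text{on }T_e,\\ \eta^{-2}g_*&\text{on }U_0,\\ \eta^2g_*&\text{on the remainder.}\end{cases}\tag{4.7}$$

This is a piecewise smooth metric of the kind just treated. On $T_e$ the action is

$$\int\left(z_e\,\partial_su\,\partial_sv+z_e^{-1}\eta^{2n-4}\,\nabla_yu\cdot\nabla_yv+z_e^{-1}\eta^{2n-2}m^2uv\right)ds\,dy .$$

Hence

$$E_{g_\eta}(u,v)=E_{M'}(u,v)+\sum_ez_e\int_{T_e}\partial_su\,\partial_sv+E_{U_0}(u,v)+\mathcal R_\eta(u,v).$$

Since $n\ge3$, the coefficients of $\mathcal R_\eta$ tend to zero, and their arguments are fixed in $(-\pi/2,\pi/2)$. The coefficients of $E_{U_0}$ are positive and tend to infinity.

Let $u_\eta$ be the solution with boundary value $f$, and let $\tilde f$ be a fixed extension of $f$ supported near $\Sigma$. Testing the equation with the complex conjugate of $u_\eta-\tilde f$ shows that $\mathrm{Re}\,E_{g_\eta}(u_\eta,\bar u_\eta)$ is bounded. Each of the four terms has nonnegative real part, so along a subsequence

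$$u_\eta\rightharpoonup u\ \text{ in }H^1(M'),\qquad u_\eta\to0\ \text{ in }H^1(U_0),\qquad\partial_su_\eta\rightharpoonup\psi_e\ \text{ in }L^2(T_e).$$

Passing to the limit in the traces gives $\int_0^1\psi_e\,ds=u\circ p'_e-u\circ p_e$.

Now let $v$ be smooth on $M$ and vanish on $\Sigma\cup U_0$. By the Cauchy–Schwarz inequality,

$$|\mathcal R_\eta(u_\eta,v)|^2\le C\,\mathrm{Re}\,\mathcal R_\eta(u_\eta,\bar u_\eta)\,\mathrm{Re}\,\mathcal R_\eta(v,\bar v)\longrightarrow0 .$$

Therefore

$$E_{M'}(u,v)+\sum_ez_e\int_{T_e}\psi_e\,\partial_sv=0 .$$

Taking $v$ supported inside $T_e$ shows that $\psi_e$ is independent of $s$, so $\psi_e=u\circ p'_e-u\circ p_e$. Every smooth function on $M'$ that vanishes on $\Sigma$ extends to an admissible $v$. Thus $u$ is the unique solution for the form (4.6), and Lemma 2 proves the claim.

### 4.4 Lossless couplings

Fix a smooth positive measure on $X$. Let $\beta$ be a real symmetric form with smooth kernel on $X\setminus\partial U_0$. We show that the operator belonging to

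$$E_{M'}+i\beta\tag{4.8}$$

is attainable.

Let $[u]$ be the mean of $u$ over $\partial U_0$, and put $\tilde\beta(u,v)=\beta(u-[u],v-[v])$. This form has a smooth real kernel on $X\times X$, and it agrees with $\beta$ on functions vanishing on $\partial U_0$. It annihilates constants, so

$$\tilde\beta(u,v)=-\tfrac12\iint\tilde\beta(x,x')\,(u(x)-u(x'))(v(x)-v(x'))\,dx\,dx' .\tag{4.9}$$

We approximate this integral by wires. Up to a null set, $X$ is a finite disjoint union of open sets whose closures lie in coordinate charts. Let $Q_1,\dots,Q_N$ be the closed cubes of a fine coordinate grid that lie in these open sets, and choose points $x_j\in Q_j$. As the mesh tends to zero, the cubes exhaust $X$ in measure, and their measures $|Q_j|$ are comparable to $1/N$.

Cut each $Q_j$ into $N$ congruent slabs. Let $p_{jk}$ map $D$ affinely into the interior of the $k$-th slab, filling a fixed fraction of its volume. The patches $p_{jk}(D)$ are disjoint, and

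$$\int_D|u\circ p_{jk}|^2dy\le CN^2\int_{p_{jk}(D)}|u|^2dx .\tag{4.10}$$

For each $j<k$ we need a tube with ends $p_{jk}$ and $p_{kj}$. Since $Z'$ is connected and $n\ge3$, general position gives pairwise disjoint embedded arcs joining the centres of these patches. Thicken them to thin disjoint tubes.

Compose each $p_{jk}$ with a reflection of $D$ if necessary, so that it has the same orientation as the adjacent tube end. The disc theorem [19] states that two embeddings of a closed disc in $\mathbb R^{n-1}$ with the same orientation are related by a compactly supported isotopy. Apply it in disjoint neighbourhoods of the patches, and extend the isotopies over a collar of $X$ in $Z'$. This carries the thin tubes to tubes with the required ends.

Give these tubes the values

$$z_{jk}=N^{-3}-i\,\tilde\beta(x_j,x_k)\,|Q_j|\,|Q_k| ,$$

and let $\beta_N$ be the resulting sum in (4.6). Since $|z_{jk}|\le CN^{-2}$, inequality (4.10) bounds $\beta_N$ on $L^2(X)$ uniformly in $N$. On continuous functions, $\beta_N$ is a Riemann sum for $i$ times (4.9), up to an error $O(1/N)$. It follows that $\beta_N(u_N,v)\to i\tilde\beta(u,v)$ whenever $u_N\to u$ in $L^2(X)$ and $v$ is smooth.

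The solutions for $E_{M'}+\beta_N$ are bounded in $H^1(M')$, and the trace map to $L^2(X)$ is compact. Each weak limit therefore solves the problem for (4.8), whose solution is unique. Lemma 2 now shows that (4.8) is attainable.

### 4.5 Synthesis of the load

Let $F_j$ be real smooth functions on $\Sigma_\epsilon$, and write $F_j(u)=\langle F_j,u|_{\Sigma_\epsilon}\rangle$. Let $\chi_j(u)$ be the coefficient of the harmonic $\chi$ in $u|_{\partial U_j}$. In (4.8) choose

$$\beta(u,v)=\sum_{j\ge1}\kappa_j\left(F_j(u)\chi_j(v)+\chi_j(u)F_j(v)\right),\qquad\kappa_j\in\mathbb R .$$

The region beyond the layer $Z$ is decoupled. In the $j$-th shell only the mode (3.4) is excited, and its amplitude obeys

$$\mu_{\ell_j}(m)\,\chi_j(u)+i\kappa_jF_j(u)=0 .$$

Eliminating the shells leaves the load

$$\sum_j\frac{\kappa_j^2}{\mu_{\ell_j}(m)}\,F_j\otimes F_j .$$

The same function $F$ may be used for many shells. By Lemma 1, $\Lambda[Y]$ is thus attainable for every finite sum

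$$Y(m)=\sum_jz_j(m)\,F_j\otimes F_j,\qquad z_j\text{ continuous},\quad\mathrm{Re}\,z_j\ge0 .\tag{4.11}$$

Finally let $Y(m)$ be as in (4.4). Let $\Pi_k$ project onto the first $k$ real eigenfunctions of $-\Delta_{h_0}$, and put $Y_k=Y(\Pi_k\,\cdot\,,\Pi_k\,\cdot\,)$. The solutions with loads $Y_k$ are bounded in $H^1(C_\epsilon)$. Since $\Pi_k\to1$ strongly on $H^{1/2}$, each weak limit solves the problem with load $Y$. By Lemma 2 it suffices to attain $\Lambda[Y_k]$.

Now $Y_k(m)$ is a continuous family of symmetric matrices with positive definite real part. It is uniformly approximated by sums $\sum_\alpha\varphi_\alpha(m)Y_k(m_\alpha)$, where the $\varphi_\alpha$ form a fine partition of unity on $I$. Diagonalizing real and imaginary parts simultaneously gives

$$Y_k(m_\alpha)=\sum_j(1+iy_{\alpha j})\,F_{\alpha j}\otimes F_{\alpha j}$$

with real numbers $y_{\alpha j}$ and real smooth functions $F_{\alpha j}$. The approximating sums therefore have the form (4.11). This proves (4.4), and with (4.3) it proves Theorem 1. ∎

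## 5 Examples

### 5.1 De Sitter space

Let $g_0$ be the round hemisphere. Then $\Lambda_{g_0}$ defines the Euclidean vacuum. It is diagonal in a basis of real spherical harmonics, with eigenvalues $\Lambda_k(m)>0$.

Replace each mode $\Phi_k$ by $\Phi_k+\zeta_k(m)\overline{\Phi_k}$. Here the $\zeta_k$ are continuous, $|\zeta_k|<1$, and they decay faster than any power of $k$, uniformly on $I$. By (2.2) the new complex structure has eigenvalues

$$\Lambda_k(m)\,\frac{1-\zeta_k(m)}{1+\zeta_k(m)} ,$$

and it satisfies the hypotheses of Theorem 1. The mean particle number in mode $k$ is $|\zeta_k|^2/(1-|\zeta_k|^2)$.

For instance, we may ask for as many quanta as we like in the homogeneous mode when the mass lies in a narrow window, and for the Euclidean vacuum at all masses outside it. Allowable metrics on the ball achieve this to any accuracy. They differ from the hemisphere only in a thin layer beneath the equator.

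### 5.2 The Page metric

The second example in [1] is half of the Page metric [20]. It is a cap on a disc bundle over $S^2$, bounded by a squashed three-sphere.

Choose a cap $g_0$ on the four-ball which agrees with the Page metric on a collar. By (4.5) the two Dirichlet-to-Neumann operators differ by a continuous family in $\mathcal S$. Theorem 1 then shows that the Page vacua of all masses are simultaneously limits of states prepared on the ball. The same argument applies to any two fillings of $\Sigma$, so the closure of the set of states carries no information about the topology of the cap.

## 6 Metrics with Bounded Angle

The wires and shells above come arbitrarily close to saturating (3.1). This cannot be avoided.

**Theorem 2.** *Fix $\theta<\pi$, and let $I$ have nonempty interior. Let $g_k$ be caps with $\Theta(g_k)\le\theta$ everywhere, and suppose that $\Lambda_{g_k}(m)\to\Lambda(m)$ weakly for each $m\in I$. Let $f$ be real and smooth.*

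*(i) The function $\langle f,\Lambda(m)f\rangle$ extends holomorphically in $m^2$ to the sector $|\arg m^2|<\pi-\theta$.*

*(ii) For every finite $p$ with $2\le p\le1/\sin^2(\theta/4)$,*

$$\mathrm{Re}\,\langle|f|^{p-2}f,\Lambda(m)f\rangle\ge0 .\tag{6.1}$$

*Statement (ii) needs convergence only at the mass $m$.*

*Proof.* (i) Let $\gamma=\arg m^2$. After multiplication by $e^{-i\gamma/2}$, all the diagonal coefficients in (3.2) have arguments of modulus at most $(\theta+|\gamma|)/2<\pi/2$. The Dirichlet problem is therefore coercive and depends holomorphically on $m^2$ in the sector.

For $f\neq0$, the number $\langle f,\Lambda_{g_k}f\rangle=E_{g_k}(u_f,\bar u_f)$ is nonzero and has argument of modulus at most $|\gamma|+\theta/2<\pi$. Its principal square root is thus holomorphic with positive real part. Such functions are locally uniformly bounded once they are bounded at one point. Vitali's theorem gives a holomorphic limit.

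(ii) We use the $L^p$ computation of Cialdea and Maz'ya and of Carbonaro and Dragičević [21]. Let $u=u_f$ for one of the caps, and let $v=|u|^{p-2}\bar u$. This function is $C^1$ and has boundary value $|f|^{p-2}f$. Where $u\ne0$,

$$\partial v=|u|^{p-2}\left(\tfrac p2\,\partial\bar u+\left(\tfrac p2-1\right)\tfrac{\bar u}{u}\,\partial u\right).$$

If $\sigma$ is a diagonal coefficient of (3.2), then $|\arg\sigma|\le\theta/2$, and so

$$\mathrm{Re}(\sigma\,\partial u\,\partial v)\ge|\sigma|\,|u|^{p-2}|\partial u|^2\left(\tfrac p2\cos\tfrac\theta2-\tfrac p2+1\right).$$

The last factor equals $1-p\sin^2(\theta/4)$, which is nonnegative. The mass term also has nonnegative real part. Hence $\mathrm{Re}\,E_{g_k}(u,v)\ge0$, and (6.1) follows in the limit. ∎

By (i), the states at one interval of masses determine those at all others. The example with a narrow window in section 5.1 is therefore impossible for every $\theta<\pi$.

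Statement (ii) restricts even a single field. Choose an admissible $p>2$ and a positive nonconstant $f$. Then $f$ and $f^{p-1}$ are linearly independent, so there is a real smooth $w$ with $\langle w,f\rangle=1$ and $\langle w,f^{p-1}\rangle=-1$. For any Hadamard complex structure $\Lambda_0$ and any $c>0$, the operator $\Lambda_0+c\,w\otimes w$ is again a Hadamard complex structure. For large $c$ it violates (6.1), as do all operators near it. If $\Lambda_0$ is real, as it is for a real tunneling geometry, this excluded state is itself invariant under time reversal.

## 7 Conclusion

Each allowable cap singles out a complex structure, just as a real tunneling geometry does. We have shown that, as the cap varies, these complex structures are dense among all the Hadamard ones, with independent control at different masses. The bound $\pi$ of Kontsevich and Segal is the smallest angle for which this is true, even for a single field.

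The result has limits. It is a statement of density and not of exact realization. It concerns minimally coupled massive scalars, and we have not treated spinors or gauge fields. The approximating metrics degenerate, and they are not required to solve Einstein's equations, so there is no conflict with the restrictions found for saddle points [10]. What follows is that regularity, topology and allowability of the cap do not together predict the initial state of a free scalar field beyond its being a pure quasifree Hadamard state. A sharper prediction requires further input, such as the gravitational field equations.

## References

[1] G. W. Gibbons and H.-J. Pohle, Complex numbers, quantum mechanics and the beginning of time, Nucl. Phys. B410 (1993) 117.

[2] G. W. Gibbons and J. B. Hartle, Phys. Rev. D42 (1990) 2458.

[3] J. Dimock, Markov quantum fields on a manifold, Rev. Math. Phys. 16 (2004) 243.

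[4] A. Jaffe and G. Ritter, Commun. Math. Phys. 270 (2007) 545.

[5] K. Sanders, On the construction of Hartle–Hawking–Israel states across a static bifurcate Killing horizon, arXiv:1310.5537.

[6] C. Gérard, arXiv:1608.06739; The Hartle–Hawking–Israel state on stationary black hole spacetimes, arXiv:1806.07645.

[7] C. Gérard and M. Wrochna, Analytic Hadamard states, Calderón projectors and Wick rotation near analytic Cauchy surfaces, arXiv:1706.08942.

[8] M. Kontsevich and G. Segal, Wick rotation and the positivity of energy in quantum field theory, arXiv:2105.10161.

[9] E. Witten, A note on complex spacetime metrics, arXiv:2111.06514.

[10] T. Hertog, O. Janssen and J. Karlsson, The Kontsevich–Segal criterion in the no-boundary state constrains inflation, arXiv:2305.15440.

[11] M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, Math. Models Methods Appl. Sci. 12 (2002) 1153.

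[12] G. W. Milton and P. Seppecher, Realizable response matrices of multiterminal electrical, acoustic, and elastodynamic networks at a given frequency, arXiv:0712.1066.

[13] G. Rote, Characterization of the response maps of alternating-current networks, arXiv:1904.02031.

[14] C. Gérard and M. Wrochna, Construction of Hadamard states by pseudo-differential calculus, arXiv:1209.2604; C. Gérard, Microlocal Analysis of Quantum Fields on Curved Spacetimes, arXiv:1901.10175.

[15] M. J. Radzikowski, Commun. Math. Phys. 179 (1996) 529.

[16] B. S. Kay and R. M. Wald, Phys. Rep. 207 (1991) 49.

[17] D. Shale, Trans. Amer. Math. Soc. 103 (1962) 149.

[18] J. M. Lee and G. Uhlmann, Commun. Pure Appl. Math. 42 (1989) 1097.

[19] M. W. Hirsch, Differential Topology (Springer, 1976), chapter 8.

[20] D. N. Page, Phys. Lett. 79B (1978) 235.

[21] A. Cialdea and V. Maz'ya, J. Math. Pures Appl. 84 (2005) 1067; A. Carbonaro and O. Dragičević, J. Eur. Math. Soc. 22 (2020) 3175.
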